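\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{Capacity region of the deterministic multi-pair bi-directional relay network: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the capacity theorem of Avestimehr, Khajehnejad, Sezgin and Hassibi for the deterministic multi-pair bidirectional relay network. The theorem says that equation forwarding achieves the cut-set bound, whether the relay is full-duplex or half-duplex with a fixed schedule. The existing proof removes signal levels one at a time and verifies the cut constraints again after each removal. We instead sort the equations, once for the uplink and once for the downlink, and observe that the length of each initial segment of a sorted list is bounded by a single cut constraint. This one inequality handles any number of pairs, all real rate tuples and both relay modes.
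\end{abstract}

\section{Introduction}

The bidirectional relay channel combines two classical problems of network information theory, Shannon's two-way channel \cite{Shannon} and the relay channel \cite{Meulen,CoverGamal}. A useful tool for studying it is the deterministic model of Avestimehr, Diggavi and Tse \cite{ADT}, which keeps broadcast and superposition but has no noise. For one pair of users, the capacity region in this model was found in \cite{AST}.

The network in which $M$ pairs share one relay was studied in \cite{AKSH}. The main theorem there states that the cut-set bound is achieved by \emph{equation forwarding}, where partners add their bits over the air and the relay re-orders the sums. The proof in \cite{AKSH} is written for $M=2$. The proof for general $M$ appeared in \cite{SAKH}, and it is the only complete one that we know. It is an induction on the sum rate with two cases. Each case deletes an uplink level and a downlink level, and each needs an appendix to show that the reduced rates satisfy all cut constraints of the reduced network. Further reductions then treat fractional corner points and the half-duplex relay.

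The work closest to ours is that of Zewail \emph{et al.} \cite{Zewail13,Zewail14} on four users who all exchange messages, a setting that includes two pairs. Their ``simple ordering scheme'' fills the levels starting with the weakest user. It is analyzed by writing out the sizes of its four segments and comparing the resulting inequalities with a list of outer bounds. We use essentially the same order, which in scheduling theory is Jackson's earliest due date rule \cite{Jackson}.

In this paper we show that this order reduces the whole theorem to one line of counting. The theorem, the relaying strategy and the order are due to the works above. Our contribution is the argument of Lemma~\ref{lem:main}, which for any $M$ reads off from the sorted list the one cut that guarantees room for a given equation. It needs no induction, reduced network, case distinction or corner points, and the same lemma serves the uplink and the downlink in both relay modes. The proof relies on no earlier result.

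Section~\ref{sec:model} describes the network. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:remark} discusses the structure of the resulting scheme, and Section~\ref{sec:conc} concludes.

\section{System model}
\label{sec:model}

There are $M$ pairs of users $(A_1,B_1),\ldots,(A_M,B_M)$ and a relay $R$, with no direct links between users. We write $\bar v$ for the partner of user $v$, and $R_v$ for the rate from $v$ to $\bar v$.

\begin{defn}\textbf{(Deterministic model \cite{ADT,AKSH})}
Each user $v$ has an uplink gain $n_{vR}$ and a downlink gain $n_{Rv}$, both non-negative integers. Let $q$ be the largest gain. Signals are vectors in $\mathbb{F}_2^q$, whose coordinates are called levels. In each channel use,
\begin{equation}
\mathbf{y}_R=\sum_v \mathbf{S}^{q-n_{vR}}\mathbf{x}_v,
\qquad
\mathbf{y}_v=\mathbf{S}^{q-n_{Rv}}\mathbf{x}_R,
\end{equation}
where $\mathbf{S}$ is the $q\times q$ down-shift matrix.
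\end{defn}

Thus $v$ can add arbitrary bits to the lowest $n_{vR}$ levels that the relay receives, and does not affect the others. It hears exactly the highest $n_{Rv}$ levels that the relay transmits.

In a code of length $N$, user $v$ has a message of $r_v$ bits, and all message bits are independent and uniform. Each node transmits a function of its own message, if it has one, and of its past received signals. At the end, each user estimates its partner's message from its own message and its received signals. A rate tuple is achievable if there are codes with $N\to\infty$, $\liminf r_v/N\ge R_v$ for all $v$, and error probability tending to zero. The capacity region is the closure of the set of achievable tuples.

Let the relay listen in $L$ channel uses and transmit in $T$. In full-duplex mode $L=T=N$. In half-duplex mode each channel use is assigned in advance either to listening or to transmitting, and the listening fraction $L/N$ tends to a given $t\in[0,1]$. Hence $(L/N,T/N)\to(\alpha,\beta)$, where
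\[
(\alpha,\beta)=
\begin{cases}
(1,1) & \text{in full-duplex mode,}\\
(t,1-t) & \text{in half-duplex mode.}
\end{cases}
\]

A \emph{slot} is one level of the relay in one channel use. In an \emph{equation forwarding} scheme the users send uncoded message bits, different pairs never share a slot, and the relay only re-orders what it receives in a block of channel uses and forwards it. If the block is a single channel use, there is \emph{no coding over time}. As in \cite{AKSH}, longer blocks are used for non-integral rates and for the half-duplex relay.

\section{Capacity region of the $M$-pair network}
\label{sec:main}

We first state the theorem and give an example, and then turn to the proof. Call a nonempty set $U$ of users \emph{one-sided} if it contains at most one user from each pair.

\begin{thm}[\cite{AKSH,SAKH}]
\label{thm:main}
For every $M$, all channel gains and both relay modes, the capacity region consists of the non-negative tuples that satisfy the cut-set bound
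\begin{equation}
\label{eq:cut}
\sum_{v\in U}R_v\le
\min\Big(\alpha\max_{v\in U}n_{vR},\ \beta\max_{v\in U}n_{R\bar v}\Big)
\end{equation}
for every one-sided $U$. It is achieved by equation forwarding. In full-duplex mode, integral tuples need no coding over time.
\end{thm}

The two terms in (\ref{eq:cut}) come from the cut that isolates $U$ and the cut that isolates its partners. Other cuts add nothing. Indeed, the senders of the messages that cross a cut form a one-sided set $U$, and depending on the side of the relay, either all uplinks of $U$ or all downlinks of its partners cross that cut too.

For example, take a full-duplex network with three pairs and the following gains and rates.
\[
\begin{array}{c|cccccc}
v & A_1&B_1&A_2&B_2&A_3&B_3\\ \hline
n_{vR} & 4&1&2&3&1&3\\
n_{Rv} & 2&3&4&4&1&2\\
R_v    & 2&1&1&1&0&1
\end{array}
\]
Write $a_{i,k}$ and $b_{i,k}$ for the $k$th bits of $A_i$ and $B_i$. Four equations have to pass through the relay. For each of them we record the smallest uplink gain of a user who sends it and the smallest downlink gain of a user who needs it.
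\[
\begin{array}{l|cc}
 & \text{uplink} & \text{downlink}\\ \hline
e_{1,1}=a_{1,1}\oplus b_{1,1} & 1&2\\
e_{1,2}=a_{1,2}               & 4&3\\
e_{2,1}=a_{2,1}\oplus b_{2,1} & 2&4\\
e_{3,1}=b_{3,1}               & 3&1
\end{array}
\]
Now sort by each column. The relay receives $e_{1,1},e_{2,1},e_{3,1},e_{1,2}$ from the bottom level up, and transmits $e_{3,1},e_{1,1},e_{1,2},e_{2,1}$ from the top level down. Every equation is then within reach of the users who send it and of those who need it.

In general, given message lengths $r_v$, the equations of pair $i$ are
\[
e_{i,k}=a_{i,k}\oplus b_{i,k},\qquad 1\le k\le\max(r_{A_i},r_{B_i}),
\]
where a missing bit is read as $0$. A user $v$ of pair $i$ \emph{owns} $e_{i,k}$ if $k\le r_v$, so each equation has one or two owners. The next lemma shows that sorting always works.

\begin{lemma}
\label{lem:main}
Let the integers $c_v$ satisfy
\begin{equation}
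\label{eq:hyp}
\sum_{v\in U}r_v\le\max_{v\in U}c_v
\quad\text{for every one-sided } U.
\end{equation}
List the equations in non-decreasing order of
\[
c(e)=\min\{c_v : v\text{ owns }e\}.
\]
Then every equation owned by $v$ has position at most $c_v$.
\end{lemma}

\begin{IEEEproof}
Let $e$ be the $j$th equation. We must show that $j\le c(e)$. For each pair $i$ that occurs among the first $j$ equations, take the largest $k$ for which $e_{i,k}$ is among them, and choose an owner $v$ of $e_{i,k}$ with $c_v=c(e_{i,k})$. This pair has at most $k\le r_v$ of the first $j$ equations, and $c_v\le c(e)$ because the list is sorted. The chosen users form a one-sided set $U$, so
\begin{equation}
\label{eq:key}
j\ \le\ \sum_{v\in U}r_v\ \le\ \max_{v\in U}c_v\ \le\ c(e),
\end{equation}
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Achievability.} Let the rates satisfy (\ref{eq:cut}). For an integer $Q\ge1$, use a block with
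\[
r_v=\lfloor QR_v\rfloor,\qquad
L=\lceil\alpha Q\rceil,\qquad
T=\lceil\beta Q\rceil .
\]
Number the relay's $Lq$ receive slots level by level from the bottom, and its $Tq$ transmit slots level by level from the top. Then $v$ reaches the first $Ln_{vR}$ receive slots, and $\bar v$ hears the first $Tn_{R\bar v}$ transmit slots. By (\ref{eq:cut}), condition (\ref{eq:hyp}) holds both for $c_v=Ln_{vR}$ and for $c_v=Tn_{R\bar v}$. Call the two lists given by Lemma~\ref{lem:main} the uplink list and the downlink list.

The owners of the $j$th equation of the uplink list send their bits of that equation to receive slot $j$, which they reach by the lemma. All other user inputs are zero, so the slot carries exactly this equation. The relay re-orders what it has received, putting the $j$th equation of the downlink list in transmit slot $j$ and zeros in the unused slots. By the lemma, $\bar v$ hears every equation owned by $v$. It subtracts its own bits and obtains the message of $v$ without error.

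In half-duplex mode the block takes $L+T\in\{Q,Q+1\}$ channel uses, and its listening fraction tends to $t$. In full-duplex mode the relay forwards each block while it receives the next, so $K$ blocks take $(K+1)Q$ channel uses. Letting $Q$ and $K$ grow gives the rates $R_v$ in both modes. For an integral tuple in full-duplex mode, $Q=1$ already suffices.

\emph{Converse.} This is the usual cut-set argument \cite{CoverThomas}, which we include for completeness. Take any code and a one-sided set $U$. Fix the messages of all users outside $U$; these include the partners of the users in $U$. The estimates made by these partners are then determined by the $T\max_{v\in U}n_{R\bar v}$ relay bits that they can hear. They are also determined by the $L\max_{v\in U}n_{vR}$ bits that make up the sum of the signals of $U$ at the listening relay, since these bits determine, one channel use after another, all signals of the nodes outside $U$.

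So if $b$ is the smaller of these two numbers, the tuple of estimates takes at most $2^b$ values, and it is correct with probability at most $2^{b-\sum_{v\in U}r_v}$. This holds for every choice of the fixed messages. An error probability below $1/2$ therefore forces $\sum_{v\in U}r_v\le b$. Dividing by $N$ and letting $N\to\infty$ gives (\ref{eq:cut}).
\end{IEEEproof}

\section{Remark}
\label{sec:remark}

It was observed in \cite[Sec.~IV]{AKSH} that the levels can be rearranged so that equations of the same type are adjacent. The sorted lists have this property as soon as ties are broken first by $i$ and then by $k$. The equations of pair $i$ fall into two groups, possibly empty:
\begin{itemize}
\item the first $\min(r_{A_i},r_{B_i})$, owned by both users;
\item the remaining $|r_{A_i}-r_{B_i}|$, owned by the user with the longer message.
\end{itemize}
Within a group $c(e)$ is constant and the indices $k$ are consecutive, so the group fills an interval of slots in each list. The whole scheme is therefore found by sorting at most $2M$ groups twice, however large the gains and rates are, and each user transmits on at most two intervals. Moreover, once the message lengths are fixed, the uplink list can be found from the uplink gains alone and the downlink list from the downlink gains alone.

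\section{Conclusions}
\label{sec:conc}

We gave a direct proof that equation forwarding achieves the cut-set bound of the deterministic multi-pair bidirectional relay network. The equations are formed first and then sorted, and inequality (\ref{eq:key}) shows that each one lands in a slot that its users can reach. The argument is the same for every number of pairs, for both hops and for both relay modes.

\end{document}
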